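# A short proof of the likelihood ratio theorem for monotone densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groeneboom and Jongbloed proved that the likelihood ratio statistic for the value of a decreasing density at a point converges to the Banerjee–Wellner distribution $\mathbb D$. We give a proof that needs no limit theory for the constrained or unconstrained estimator. Maximizing the likelihood one level set at a time expresses the statistic exactly through a single decreasing function, the difference of two maxima of the tilted empirical distribution function. The limit of this function follows from Donsker's theorem and Doob's inequality. The same argument proves the current status theorem. In both cases, differentiability is needed only at the point being tested.

## 1. The theorem and earlier proofs

Let $W$ be standard two-sided Brownian motion and let $Z(u)=W(u)-u^2$. Let $S$, $S_-$ and $S_+$ be the slopes of the least concave majorants of $Z$ on $\mathbb R$, $(-\infty,0]$ and $[0,\infty)$, respectively. Put $S^0=\max(S_-,0)$ on $(-\infty,0)$ and $S^0=\min(S_+,0)$ on $(0,\infty)$. The limit variable of Banerjee and Wellner [2], written with concave majorants instead of convex minorants, is
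$$
\mathbb D=\int_{\mathbb R}\{S(u)^2-S^0(u)^2\}\,du .
$$

Let $X_1,\dots,X_n$ be independent with nonincreasing density $f_0$ on $(0,\infty)$. Fix $t_0>0$, and put $a=f_0(t_0)$ and $\ell(f)=n^{-1}\sum_i\log f(X_i)$. The likelihood ratio statistic is
$$
\Lambda_n=2n\Big(\sup_{f\in\mathcal F,\ \int f=1}\ell(f)\;-\sup_{f\in\mathcal F,\ \int f=1,\ f(t_0)=a}\ell(f)\Big).
$$
There are two natural choices of $\mathcal F$. We treat them together by attaching a set $\mathcal K$ of *knots* to each.

* **(A)** $\mathcal F$ consists of all nonnegative, nonincreasing, integrable functions on $(0,\infty)$, and $\mathcal K=\{0,t_0,X_1,\dots,X_n\}$.
* **(B)** $\mathcal F$ consists of the left-continuous step functions in (A) that jump only at observations, and $\mathcal K=\{0,X_1,\dots,X_n\}$. This is the convention of [6].

**Theorem 1.** *Suppose $f_0$ is differentiable at $t_0$, with $f_0'(t_0)=-2b<0$. Then $\Lambda_n\Rightarrow\mathbb D$ under either convention.*

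The hypothesis forces $a>0$. Neither $f_0$ nor its support need be bounded.

### Earlier results

Banerjee and Wellner [2] introduced $\mathbb D$, proved the analogous theorem for current status data, and raised the density problem. Banerjee [1] extended their theorem to monotone response models. The density problem has the additional constraint $\int f=1$. It was solved by Groeneboom and Jongbloed [6, Theorem 3.1], assuming that $f_0'$ is continuous and negative near $t_0$. They also reproved the current status theorem [6, Theorem 2.1].

I know of no other proof of the density theorem. The one in [6] has four stages:

1. Characterize the constrained estimator by Fenchel conditions and a cusum diagram modified by Lagrange multipliers.
2. Bound the multiplier, using min–max formulas and rates for the jump points of the estimator.
3. Reduce to the interval where the two estimators have different jumps, and expand both likelihoods there.
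4. Pass to the limit using joint weak convergence of the two rescaled estimators, as in [2].

### What is new

The proof below replaces these stages by an exact formula for $\Lambda_n$ in terms of one function $H$ (Lemma 1), a direct limit theorem for $H$ (Lemma 2), and a matching formula for $\mathbb D$ (Lemma 3). The gain is that $H$ involves only the *values* of maxima, which are Lipschitz functions of the underlying process. We never need the asymptotics of a slope, a jump point or the location of a maximum. The constraint $\int f=1$ costs one use of the intermediate value theorem.

No result of [1], [2] or [6] is used. The probabilistic inputs are Doob's maximal inequality, the basic theory of weak convergence [3, §§2–3], and Donsker's theorem for a two-sided unit-rate Poisson process $\Pi$:
$$
m^{-1/2}\{\Pi(mu)-mu\}\Rightarrow W(u)\quad\text{as } m\to\infty,\text{ uniformly on compact intervals.}
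$$

Several ideas are borrowed. Solving an order-restricted problem level by level is the approach of Polonik [9], built on the excess mass of Müller and Sawitzki [8]. For regression it is developed by Jordan, Mühlemann and Ziegel [7], using the mixture representations of [4]. Subtracting $\int f$ from the log likelihood is Silverman's device [11]. Lemma 3 uses Groeneboom's switch relation [5]. The observation that normalization rescales the estimator by only $1+O_P(n^{-2/3})$ is from [6].

## 2. An exact formula

Assume that some observation exceeds $t_0$ and that none equals $t_0$. This event has probability tending to one. Let $F_n$ be the empirical distribution function. For $y\in\mathbb R$ put $Q_y(t)=F_n(t)-yt$ and
$$
M_+(y)=\max_{t\in\mathcal K,\ t\ge t_0}Q_y(t),\qquad
M_-(y)=\max_{t\in\mathcal K,\ t<t_0}Q_y(t),\qquad
H=M_+-M_- . \tag{1}
$$
Let $\tau_\pm(y)$ be the smallest maximizers. The functions $M_\pm$ are convex and piecewise linear, with right derivatives $-\tau_\pm$. Hence $\tau_\pm$ are nonincreasing, right-continuous step functions. We have $M_+(0)=1$ and $\tau_+(0)=\max_iX_i$, while $M_-(y)=\tau_-(y)=0$ for large $y$.

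Since $\tau_-<t_0\le\tau_+$, the continuous function $H$ is strictly decreasing. As $H(0)>0$ and $H(\infty)=-\infty$, it has a unique zero $\hat c>0$.

**Lemma 1.** *If $c>0$ satisfies $c=a\{1-H(c)\}$, and $\lambda=c/a$, then*
$$
\frac{\Lambda_n}{2n}=\int_c^{\hat c}H(y)\,\frac{dy}{y}-(\lambda-1-\log\lambda). \tag{2}
$$

Here and below, integrals between two limits are oriented.

*Proof.* Put
$$
L(f)=\ell(f)-\int f,\qquad
E_y(f)=\frac1n\#\{i:f(X_i)>y\}-y\,\mathrm{Leb}\{f>y\}.
$$
For $p,q>0$ we have $\log p-\log q=\int_0^\infty(1_{\{p>y\}}-1_{\{q>y\}})\,dy/y$. Also $\int f=\int_0^\infty \mathrm{Leb}\{f>y\}\,dy$. Thus, for $f,g\in\mathcal F$ with finite log likelihoods,
$$
L(f)-L(g)=\int_0^\infty\{E_y(f)-E_y(g)\}\,\frac{dy}y . \tag{3}
$$

For arbitrary $c>0$, define $g_c\in\mathcal F$ by its nested level sets:
$$
\{g_c>y\}=\begin{cases}(0,\tau_+(y)],&0\le y<c,\\ (0,\tau_-(y)],&y\ge c.\end{cases}
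$$
Then $g_c(t_0)=c$, and $g_c$ is positive at every observation. Moreover, $E_y(g_c)$ equals $M_+(y)$ for $y<c$ and $M_-(y)$ for $y\ge c$.

Let $f\in\mathcal F$ satisfy $f(t_0)=c$. The interval $\{f>y\}$ contains $t_0$ exactly when $y<c$. We can shrink it to an interval $(0,t]$ with $t\in\mathcal K$ without removing any observation or $t_0$. Therefore $E_y(f)\le E_y(g_c)$ for every $y>0$, and (3) gives
$$
L(f)\le L(g_c)\quad\text{whenever } f\in\mathcal F \text{ and } f(t_0)=c. \tag{4}
$$
Both the likelihood and the mass of $g_c$ can be read off from $H$. By (3) and $M_\pm'=-\tau_\pm$,
$$
L(g_{\hat c})-L(g_c)=\int_c^{\hat c}H(y)\,\frac{dy}y\ \ge 0,
\qquad
\int g_c=\int_0^c\tau_++\int_c^\infty\tau_-=1-H(c). \tag{5}
$$

Every $f\in\mathcal F$ with finite log likelihood has $f(t_0)>0$. So (4) and (5) show that $g_{\hat c}$ maximizes $L$ over $\mathcal F$ and has mass one. The first supremum in $\Lambda_n$ is therefore $L(g_{\hat c})+1$.

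Now let $c$ and $\lambda$ be as in the statement. Then $\int g_c=\lambda$, so $g_c/\lambda$ is a density with value $a$ at $t_0$. If $f\in\mathcal F$ is another such density, (4) gives $L(\lambda f)\le L(g_c)$, which says that $\ell(f)\le\ell(g_c/\lambda)$. The second supremum is therefore
$$
\ell(g_c/\lambda)=L(g_c)+\lambda-\log\lambda.
$$
Subtract the two suprema and use (5). ∎

## 3. The limit of $H$

Choose scales $h$ and $\varepsilon$, both of order $n^{-1/3}$, by
$$
h=\Big(\frac a{nb^2}\Big)^{1/3},\qquad \varepsilon=\frac{bh}a,\qquad\text{so that}\quad nah\,\varepsilon^2=1 .
$$
Put $y_s=a(1+\varepsilon s)$ and
$$
H_n(s)=\frac{H(y_s)}{ah\varepsilon},\qquad
\Psi(s)=\max_{u\ge0}\{Z(u)-su\}-\max_{u\le0}\{Z(u)-su\}.
$$
Almost surely $Z(u)/|u|\to-\infty$ as $|u|\to\infty$, so $\Psi$ is finite, continuous and nonincreasing. For $s\ge0$ we have $\Psi(s)\le\max Z-Z(-1)-s$. Hence $\Psi(\infty)=-\infty$, and likewise $\Psi(-\infty)=\infty$.

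**Lemma 2.** *$H_n\Rightarrow\Psi$ in $C[-R,R]$ for every $R>0$.*

*Proof.* Let $P$ be the law of $X_1$, with distribution function $F_0$, and let $P_n$ be the empirical measure. For $u\ge -t_0/h$, let $I_u$ be the interval between $t_0$ and $t_0+hu$, open on the left and closed on the right. Put
$$
Z_n(u,s)=\frac{Q_{y_s}(t_0+hu)-Q_{y_s}(t_0)}{ah\varepsilon}=Z_n(u,0)-su .
$$

*Step 1: the knots do not matter.* For $y\ge0$, the function $Q_y$ is nonincreasing between observations. So, if $X_+$ is the first observation to the right of $t_0$,
$$
M_-(y)=\sup_{0\le t\le t_0}Q_y(t),\qquad 0\le\sup_{t\ge t_0}Q_y(t)-M_+(y)\le y(X_+-t_0).
$$
Since $\Pr\{X_+-t_0>x/n\}\to e^{-ax}$, we have $X_+-t_0=O_P(1/n)$. Thus, uniformly for $|s|\le R$,
$$
H_n(s)=\sup_{u\ge0}Z_n(u,s)-\sup_{u\le0}Z_n(u,s)+o_P(1). \tag{6}
$$

*Step 2: bounded $u$.* Fix $K>0$. Differentiability of $f_0$ at $t_0$ gives, uniformly for $|u|\le K$,
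$$
\theta_n(u):=\frac{F_0(t_0+hu)-F_0(t_0)}{ah}=u-\varepsilon u^2+o(\varepsilon). \tag{7}
$$
With $m=nah=\varepsilon^{-2}$, we have
$$
Z_n(u,0)=m^{-1/2}\{\operatorname{sign}(u)\,nP_n(I_u)-mu\}.
$$
Compute the counts $nP_n(I_u)$ from $X_1,\dots,X_N$ instead, where $N$ is an independent Poisson variable with mean $n$. The expected number of points added to or removed from $I_{-K}\cup I_K$ is $\mathbb E|N-n|\cdot O(h)=o(\sqrt m)$, so the change is negligible.

The new process has the law of $m^{-1/2}\{\Pi(m\theta_n(u))-mu\}$. By Donsker's theorem and (7),
$$
Z_n(u,s)\Rightarrow Z(u)-su\quad\text{uniformly for }|u|\le K,\ |s|\le R. \tag{8}
$$

*Step 3: large $u$.* On either side of zero, $P_n(I_u)/P(I_u)$ is a martingale as $|u|$ decreases (a classical fact; see [10]). Indeed, an observation known only to lie in $I_u$ lies in a subinterval $I_v$ with probability $P(I_v)/P(I_u)$. Doob's inequality and the binomial variance give
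$$
\Pr\Big\{\sup_{\pm u\ge K}\Big|\frac{P_n(I_u)}{P(I_u)}-1\Big|>\delta\Big\}\le\frac1{n\delta^2P(I_{\pm K})}. \tag{9}
$$
For $\delta=\varepsilon$, the right side tends to $1/K$.

Take $K>R+1$. The average $P(I_u)/|I_u|$ of $f_0$ is nonincreasing in $u$. By (7) and (9), for large $n$ and outside an event of probability at most $2/K+o(1)$,
$$
\begin{aligned}
P_n(I_u)/|I_u|&\le(1+\varepsilon)\,a\{1-\varepsilon K+o(\varepsilon)\}<y_{-R}&&\text{for all }u\ge K,\\
P_n(I_u)/|I_u|&\ge(1-\varepsilon)\,a\{1+\varepsilon K+o(\varepsilon)\}>y_{R}&&\text{for all }u\le -K.
\end{aligned}
$$
These inequalities imply
$$
Z_n(u,s)=\frac u{a\varepsilon}\Big(\frac{P_n(I_u)}{|I_u|}-y_s\Big)<0=Z_n(0,s)
\qquad(|u|\ge K,\ |s|\le R).
$$
So, outside that event, both suprema in (6) may be restricted to $|u|\le K$.

The restricted suprema are Lipschitz functions of $Z_n$ in the uniform norm. By (8), their difference converges in law in $C[-R,R]$ to the corresponding difference for $Z$. Almost surely, that difference equals $\Psi$ on $[-R,R]$ for all large $K$. Letting $n\to\infty$ and then $K\to\infty$ proves the lemma. ∎

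## 4. A formula for $\mathbb D$

For a continuous nonincreasing function $\psi$ on $\mathbb R$, put
$$
\Phi(\psi)=2\sup_{r\in\mathbb R}\int_0^r\psi(s)\,ds .
$$
The supremum is attained at any zero of $\psi$.

**Lemma 3.** *$\mathbb D=\Phi(\Psi)$ almost surely.*

*Proof.* Let $\hat s$ be a zero of $\Psi$, and let $U_\pm(s)$ maximize $Z(u)-su$ over $\pm u\ge0$. The two maxima are convex in $s$ with subgradients $-U_\pm(s)$. Hence $\Psi$ is locally Lipschitz and $\Psi'=U_--U_+$ almost everywhere. A maximizer over the whole line is $U_+(s)$ if $s<\hat s$, and $U_-(s)$ if $s>\hat s$.

At a maximizer of $Z(u)-su$, a line of slope $s$ supports the corresponding concave majorant. The slope of that majorant is therefore at least $s$ to the left of the maximizer and at most $s$ to the right. Apply this to $S$, $S_-$ and $S_+$. For all but countably many $s$, and up to null sets,
$$
\{S>s\}=\begin{cases}(-\infty,U_+(s)),&s<\hat s,\\(-\infty,U_-(s)),&s>\hat s,\end{cases}
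\qquad
\{S^0>s\}=\begin{cases}(-\infty,U_+(s)),&s<0,\\(-\infty,U_-(s)),&s>0.\end{cases}
$$
Now write
$$
S(u)^2-S^0(u)^2=2\int_{\mathbb R} s\,\big(1_{\{S(u)>s\}}-1_{\{S^0(u)>s\}}\big)\,ds.
$$
By the description of the level sets, the integrand is nonnegative for almost every $(u,s)$, and only $s$ between $0$ and $\hat s$ contribute. Tonelli's theorem and integration by parts give
$$
\mathbb D=2\int_0^{\hat s}s\{U_+(s)-U_-(s)\}\,ds
=-2\int_0^{\hat s}s\,\Psi'(s)\,ds
=2\int_0^{\hat s}\Psi(s)\,ds. \qquad ∎
$$

## 5. Proof of Theorem 1

The condition $\psi(-R)>0>\psi(R)$ is open under locally uniform convergence. Where it holds, the zeros of $\psi$ lie in $(-R,R)$, and $\Phi(\psi)=2\max_{|r|\le R}\int_0^r\psi$ is continuous in $\psi$. Almost surely $\Psi$ satisfies the condition for all large $R$. Let $\hat s_n$ be the zero of $H_n$ given by $y_{\hat s_n}=\hat c$. Lemmas 2 and 3 then yield
$$
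\hat s_n=O_P(1),\qquad \sup_{|s|\le1+|\hat s_n|}|H_n(s)|=O_P(1),\qquad
2\int_0^{\hat s_n}H_n=\Phi(H_n)\Rightarrow\mathbb D. \tag{10}
$$

For $c=y_s$, the equation $c=a\{1-H(c)\}$ of Lemma 1 reads
$$
s+ahH_n(s)=0 .
$$
With probability tending to one, the left side changes sign on $[-1,1]$. It then has a root $s_n$ there, and $s_n=-ahH_n(s_n)=O_P(h)$. Consequently $\lambda-1=\varepsilon s_n=O_P(h^2)$, and
$$
n(\lambda-1-\log\lambda)=O_P(nh^4)=O_P(h).
$$
Substitute $y=y_s$ in (2), and use $nah\varepsilon^2=1$ and (10):
$$
\Lambda_n=2\int_{s_n}^{\hat s_n}\frac{H_n(s)}{1+\varepsilon s}\,ds+O_P(h)
=2\int_0^{\hat s_n}H_n(s)\,ds+O_P(h)\ \Rightarrow\ \mathbb D. \qquad ∎
$$

**Remark.** Under convention (B), the Lagrange multiplier of [6] is $\hat\mu=(\lambda-1)/a=-H(c)/a$. The bound $\hat\mu=O_P(n^{-2/3})$ of [6, Lemma 3.3] is thus a by-product.

## 6. Current status data

The other limit theorem in [6] follows in the same way, with no normalization step. We observe independent pairs $(T_i,\Delta_i)$, where $T_i$ has distribution function $G$, $\Delta_i\in\{0,1\}$, and $\Pr(\Delta_i=1\mid T_i)=F_0(T_i)$ for a distribution function $F_0$. Let $\Lambda_n$ now be twice the log likelihood ratio for the hypothesis $F(t_0)=F_0(t_0)$.

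**Theorem 2.** *If $0<F_0(t_0)<1$, and $F_0$ and $G$ have positive derivatives at $t_0$, then $\Lambda_n\Rightarrow\mathbb D$.*

*Proof.* Put $Y_i=1-\Delta_i$, $\phi_0=1-F_0$, $a=\phi_0(t_0)$, $2b=F_0'(t_0)$ and $\gamma=G'(t_0)$. Let $G_n$ be the empirical distribution function of the $T_i$. Only the values at $t_0,T_1,\dots,T_n$ matter, so we may maximize
$$
\ell(\phi)=\frac1n\sum_i\{Y_i\log\phi(T_i)+(1-Y_i)\log(1-\phi(T_i))\}
$$
over all nonincreasing $\phi:\mathbb R\to[0,1]$.

*The exact formula.* Define $M_\pm$, $\tau_\pm$ and $H$ as in (1), using
$$
Q_y(t)=\frac1n\sum_i(Y_i-y)1_{\{T_i\le t\}},\qquad \mathcal K=\{-\infty,t_0,T_1,\dots,T_n\}.
$$
The right derivatives of $M_\pm$ are $-G_n(\tau_\pm)$, and $G_n$ is strictly increasing on each of the two sets of knots in (1). So $\tau_\pm$ are again nonincreasing and right-continuous, and $H$ is nonincreasing.

With probability tending to one, no $T_i$ equals $t_0$, some $T_i>t_0$ has $Y_i=1$, and some $T_i<t_0$ has $Y_i=0$. Then finiteness of $\ell(\phi)$ forces $0<\phi(t_0)<1$. Also $H(0)>0>H(1)$, so $H$ has a zero $\hat c\in(0,1)$.

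The derivative of $Y\log y+(1-Y)\log(1-y)$ is $(Y-y)/\{y(1-y)\}$. For finite log likelihoods, (3) therefore becomes
$$
\ell(\phi)-\ell(g)=\int_0^1\frac{E_y(\phi)-E_y(g)}{y(1-y)}\,dy,
\qquad E_y(\phi)=\frac1n\sum_i(Y_i-y)1_{\{\phi(T_i)>y\}}.
$$
For $0<c<1$, let $g_c$ have level sets $\{g_c>y\}$ equal to $(-\infty,\tau_+(y)]$ for $0\le y<c$, and to $(-\infty,\tau_-(y)]$ for $c\le y<1$. The level set at $0$ contains every $T_i$ with $Y_i=1$, and those at levels near $1$ contain no $T_i$ with $Y_i=0$. So $\ell(g_c)$ is finite.

As in (4), $g_c$ maximizes every $E_y$, and hence $\ell$, subject to $\phi(t_0)=c$. As in (5), $\ell(g_c)$ is largest at $c=\hat c$, and
$$
\Lambda_n=2n\{\ell(g_{\hat c})-\ell(g_a)\}=2n\int_a^{\hat c}\frac{H(y)}{y(1-y)}\,dy. \tag{11}
$$

*The limit of $H$.* Choose $h$ by $n\gamma b^2h^3=a(1-a)$ and put $y_s=a+bhs$. Define $H_n$ and $Z_n$ as in Section 3, with denominator $\gamma bh^2$ in place of $ah\varepsilon$. We check the three steps of Lemma 2.

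For Step 1, equation (6) holds with no error term, because $Q_y$ is constant between observations.

For Step 2, differentiability at $t_0$ and integration by parts give
$$
\int_{t_0}^{t_0+x}(\phi_0-a)\,dG=-\gamma bx^2+o(x^2). \tag{12}
$$
Hence $\mathbb EZ_n(u,0)\to-u^2$ locally uniformly. Poissonize as before, with $m=n\gamma h$. The points with $Y_i=1$ and those with $Y_i=0$ form independent Poisson processes, with mean counts $ma\{|u|+o(1)\}$ and $m(1-a)\{|u|+o(1)\}$ in $I_u$. They enter $nQ_a$ with weights $1-a$ and $-a$, so the asymptotic variance per unit of $u$ is
$$
m\{a(1-a)^2+(1-a)a^2\}=ma(1-a)=(n\gamma bh^2)^2.
$$
Donsker's theorem gives $Z_n(\cdot,0)\Rightarrow Z$. It also shows that the coefficient of $-s$ in $Z_n(u,s)$, namely $\{G_n(t_0+hu)-G_n(t_0)\}/(\gamma h)$, tends to $u$ locally uniformly in probability. Thus (8) holds.

For Step 3, apply (9) with $\delta=h$ to the nested events $\{T\in I_u\}$ and to the nested events $\{T\in I_u,\,Y=1\}$. Outside an event of probability at most $C/K+o(1)$, with $C$ independent of $K$, the mean of the $Y_i$ with $T_i\in I_u$ is within $3h$ of
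$$
p(u)=\mathbb E\{\phi_0(T)\mid T\in I_u\}
$$
for all $|u|\ge K$. The function $p$ is nonincreasing, and $p(\pm K)=a\mp bhK+o(h)$ by (12). If $K>R+3/b$ and $n$ is large, the sample mean is therefore below $y_{-R}$ for $u\ge K$ and above $y_R$ for $u\le-K$. So again $Z_n(u,s)<0$ for $|u|\ge K$ and $|s|\le R$.

It follows that $H_n\Rightarrow\Psi$, and (10) holds. By (11),
$$
\Lambda_n=2\int_0^{\hat s_n}H_n(s)\,\frac{a(1-a)}{y_s(1-y_s)}\,ds=\Phi(H_n)+O_P(h)\Rightarrow\mathbb D. \qquad ∎
$$
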